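\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\hS}{{\hat{S}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{{\mathbf R}\!\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coDEF}{\operatorname{coDEF}}
\newcommand{\dgart}{\operatorname{dgart}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\cotens}{\mathbin{\square}}

\title[Pro-representability of co-deformations]
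{A short proof of the pro-representability theorem for co-deformations
of DG modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a co-deformation of a DG module $E$ over an augmented DG
algebra $S$ is universal if the induced map $\Ext_S(k,k)\to\Ext(E,E)$ is
bijective. Applied to the bar complex, this proves the
pro-representability theorem of Lunts and Orlov, under weaker
hypotheses, without Maurer--Cartan groupoids or obstruction theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{}
According to a principle of Deligne and Drinfeld (see \cite{GM}), the
formal neighbourhood of a point in a moduli space can be recovered from
the derived infinitesimal symmetries of that point. For an object $E$ of
a derived category the symmetries form an associative DG algebra $\cC$.
The functions on the neighbourhood should then form the DG algebra
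$\hS=(B\cC)^*$ dual to its bar construction.

Lunts and Orlov turned this expectation into a theorem
\cite[Theorems 14.13, 14.14]{LO}. Let $E$ be a DG module over a DG
category, quasi-isomorphic to a bounded below module $F$ which is
h-projective or h-injective. Let $\End(F)$ be quasi-isomorphic to a
nonnegatively graded, locally finite DG algebra $\cC$ with $\cC^0=k$.
Their theorem gives an equivalence
$$h_{\hS}\simeq\coDEF_-(E)$$
of groupoid valued 2-functors on artinian DG algebras concentrated in
nonpositive degrees. The right hand side classifies the derived
co-deformations of $E$, and the left hand side the 1-morphisms out of
$\hS$, which are certain bimodules.

Their proof is indirect. It introduces homotopy co-deformations and
describes them by Maurer--Cartan elements. Obstruction theory is used to
prove an invariance theorem, which in turn serves to compare homotopy
and derived co-deformations and to replace $E$ by $\cC$. Finally,
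Maurer--Cartan elements are converted into homomorphisms out of $\hS$.
The later version by Efimov, Lunts and Orlov \cite{ELO1},\cite{ELO2}
imposes finiteness only on $H(\cC)$ and develops the same apparatus for
$A_\infty$-algebras. There are also related theorems in which the
groupoids of bimodules are replaced by mapping spaces or homotopy
classes of maps. They rest on the theory of formal moduli problems
\cite{Lu} or on model categories of pro-artinian algebras
\cite{GLST},\cite{Bo}.

\subsection{}
We give a proof which needs none of these intermediate theories. Its
starting point is that an artinian DG algebra $\cR$, as a bimodule over
itself, is built from $k$ in finitely many steps. Hence every derived
co-deformation over $\cR$ is built from $E$, and every 1-morphism to
$\cR$ is built from $k$. An exact functor which takes $k$ to $E$ and is
bijective on their self-extensions therefore matches the objects of the
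two groupoids as well as their morphisms. This leads to the criterion
stated in the abstract (Theorem \ref{criterion}), in which neither $S$
nor $E$ is subject to any finiteness or boundedness condition. For the
bar complex the criterion comes down to the exactness of the bar
resolution.

The result is Theorem \ref{main}. It contains both theorems of Lunts and
Orlov, and it asks only that the cohomology of each value $E(A)$ be
bounded below, with a bound that may depend on $A$. The proof quotes
nothing beyond the basic theory of DG modules and the bar resolution.
One more paragraph, which uses the perturbation lemma, moves the
finiteness assumption from $\cC$ to $H(\cC)$, as in \cite{ELO2}.

\subsection{}
Several ingredients come from earlier work. The functor $\Theta$, the
choice of the bar complex as the universal family and the resolution $P$
are taken from \cite{LO}. So is the idea of Proposition \ref{anti},
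which appears for $E=\cC$ as \cite[Lemma 14.15]{LO} and is used there for
full faithfulness only. Section \ref{sec-bar} is a standard Koszul
duality computation (compare \cite[Proposition 13.4]{LO}), and
Lemma \ref{devissage} is a familiar kind of argument (compare
\cite{DG}). In abelian categories noncommutative deformations are
treated as iterated extensions by Kawamata \cite{Ka}. Bodzenta and
Bondal \cite{BB} prove that the set valued deformation functor of a
simple collection in an abelian category is ind-represented by its
extension closure; this is the closest analogue of our criterion that we
know. What we add is the criterion itself. It obtains essential
surjectivity from the same argument as full faithfulness, and it applies
to $E$ directly.

\subsection{}
Part 1 fixes notation and recalls the two 2-functors. Part 2 proves the
criterion. Part 3 verifies it for the bar complex and deduces the
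theorem.

\part{Preliminaries}

\section{DG modules}

We work over a field $k$ of any characteristic. DG categories are small,
$V^*$ is the graded dual of $V$, and all signs are given by the Koszul
rule. As in \cite{LO}, $D(\cA)$ is the derived category of \emph{right}
DG modules over a DG category $\cA$, the opposite of a DG algebra $\cR$
is $\cR^0$, and $\cA_{\cR}=\cA\otimes\cR$. Thus $D(\cA\otimes\cR^0)$ is
the derived category of $\cR$-$\cA$-bimodules, with $\cR$ acting on the
left. The symbol $\Hom_{\cR}$ denotes the complex of homomorphisms of
right modules. In a triangulated category, $\Ext(X,Y)$ is the graded
space with components $\Hom(X,Y[n])$, and $\langle X\rangle$ is the
smallest strictly full triangulated subcategory containing $X$.

We use the following facts from \cite{Ke}.

\smallskip

\noindent(K1) Every DG module has an h-projective and an h-injective
resolution. Morphisms in the derived category from an h-projective
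module, or to an h-injective one, are homotopy classes of maps.

\noindent(K2) A DG module over a DG algebra $S$ is h-projective if it is
the union of DG submodules $0=P_{-1}\subset P_0\subset\dots$ such that
each $P_n/P_{n-1}$ is a direct sum of shifts of $S$.

\noindent(K3) If $\cB\to\cB'$ is a quasi-isomorphism of DG algebras, then
restriction of scalars $D(\cA\otimes\cB')\to D(\cA\otimes\cB)$ is an
equivalence.

\smallskip

Since $k$ is a field, forgetting one of two commuting actions preserves
h-projectivity and h-injectivity. Hence $\Lot$ and $\RHom$ are defined on
bimodules, commute with forgetting the extra actions, and satisfy the
usual adjunction.

\section{The functors $h_S$ and $\coDEF(E)$}

\subsection{Definitions}
Let $\cR$ be a DG algebra with an augmentation $i:\cR\to k$. We call
$\cR$ \emph{artinian} if it is finite dimensional and the ideal
$m=\ker i$ is nilpotent, and \emph{negative} if $\cR^n=0$ for $n>0$. Let
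$S$ be another augmented DG algebra. For $M\in D(S\otimes\cR^0)$ and
$T\in D(\cA_{\cR})$ put
$$i^*M=k\Lot_{\cR}M\in D(S),\qquad i^!T=\RHom_{\cR}(k,T)\in D(\cA).$$
In this paper $i^*$ and $i^!$ always denote these derived functors. They
are respectively left and right adjoint to the functors $i_*$ which let
$\cR$ act through $i$.

The next two definitions are those of
\cite[Definitions 14.1, 10.8, Proposition 14.5]{LO}.

\begin{defi}\label{def-h}
A 1-morphism from $S$ to $\cR$ is a pair $(M,\theta)$, where
$M\in D(S\otimes\cR^0)$ becomes isomorphic to $\cR$ in $D(\cR^0)$, and
$\theta:i^*M\to k$ is an isomorphism in $D(S)$. A 2-morphism
$(M_1,\theta_1)\to(M_2,\theta_2)$ is an isomorphism $f:M_2\to M_1$ with
$\theta_1\circ i^*f=\theta_2$. These form a groupoid $h_S(\cR)$. The
composition of $(M,\theta)\in h_S(\cR)$ and $(N,\delta)\in h_{\cR}(\cQ)$
is $(N\Lot_{\cR}M,\ \theta\circ(\delta\otimes1))$.
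\end{defi}

With these morphisms the negative artinian DG algebras form a 2-category
$2\text{-}\dgart_-$, and $h_S$ is a 2-functor from it to groupoids. Here
2-categories, 2-functors and their morphisms are understood in the weak
sense. A morphism of 2-functors is an equivalence if and only if it is an
equivalence at every object.

\begin{defi}
Let $E\in D(\cA)$. A co-deformation of $E$ over $\cR$ is a pair
$(T,\sigma)$, where $T\in D(\cA_{\cR})$ and $\sigma:E\to i^!T$ is an
isomorphism in $D(\cA)$. A morphism $(T_1,\sigma_1)\to(T_2,\sigma_2)$ is
an isomorphism $g:T_1\to T_2$ with $i^!g\circ\sigma_1=\sigma_2$. These
form a groupoid $\coDEF_{\cR}(E)$. A 1-morphism
$(N,\delta)\in h_{\cR}(\cQ)$ sends $(T,\sigma)$ to
$N^!T=\RHom_{\cR}(N,T)$, equipped with the isomorphism
$$E\xrightarrow{\ \sigma\ }\RHom_{\cR}(k,T)\xrightarrow{\ \delta^*\ }
\RHom_{\cR}(k\Lot_{\cQ}N,T)=i^!N^!T.$$
The resulting 2-functor on $2\text{-}\dgart_-$ is denoted $\coDEF_-(E)$.
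\end{defi}

An isomorphism $E\simeq E'$ in $D(\cA)$ identifies $\coDEF_-(E)$ with
$\coDEF_-(E')$.

\subsection{The morphism $\Theta$}\label{yoneda}
Let $J\in D(\cA_S)$. The formula
$$\Theta(M)=\RHom_S(M,J)$$
defines contravariant exact functors $D(S)\to D(\cA)$ and
$D(S\otimes\cR^0)\to D(\cA_{\cR})$, with $\Theta i_*=i_*\Theta$. Put
$E=\Theta(k)$, so that $J$ is a co-deformation of $E$ over $S$. For
$N\in D(\cR\otimes\cQ^0)$ adjunction gives
\begin{equation}\label{adj}
\Theta(N\Lot_{\cR}M)=\RHom_{\cR}(N,\Theta M),
\quad\text{in particular}\quad \Theta i^*=i^!\Theta.
\end{equation}
So we have functors
$$\Theta_{\cR}:h_S(\cR)\to\coDEF_{\cR}(E),\qquad
(M,\theta)\mapsto(\Theta M,\Theta\theta),\quad f\mapsto\Theta f.$$
On resolutions \eqref{adj} is the map
$\varphi\mapsto(y\mapsto(x\mapsto\varphi(y\otimes x)))$. It is natural in
$N$ and $M$, reduces to the identity for $N=\cR$, and is associative for
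products of three bimodules. Naturality in $\delta$ and associativity for
$k\Lot_{\cQ}N\Lot_{\cR}M$ say that, for 1-morphisms $(M,\theta)$ and
$(N,\delta)$, it is an isomorphism of co-deformations. Thus the functors
$\Theta_{\cR}$ form a morphism of 2-functors
$$\Theta:h_S\to\coDEF_-(E).$$
It is simply the Yoneda morphism $M\mapsto M^!J$.

\part{Universal co-deformations}

\section{Modules over artinian DG algebras}

\begin{lemma}\label{devissage}
Let $\cR$ be an artinian DG algebra, $M\in D(S\otimes\cR^0)$ and
$T\in D(\cA_{\cR})$.

a) We have $M\in\langle i_*i^*M\rangle$ and
$T\in\langle i_*i^!T\rangle$.

b) If $\cR$ is negative and $i^*M\simeq k$, then $M\simeq\cR$ in
$D(\cR^0)$.
\end{lemma}

\begin{proof}
a) The powers of $m$ form a finite filtration of $\cR$ by DG ideals. Each
quotient $m^j/m^{j+1}$ is a finite dimensional complex on which $\cR$
acts through $i$ on both sides. Hence $\cR\in\langle k\rangle$ in
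$D(\cR\otimes\cR^0)$. Now apply the exact functors $(-)\Lot_{\cR}M$ and
$\RHom_{\cR}(-,T)$. They take $\cR$ to $M$ and $T$, and they take $k$ to
$i_*i^*M$ and $i_*i^!T$.

b) The complex $m\Lot_{\cR}M$ is a finite iterated extension of the
complexes $(m^j/m^{j+1})\otimes i^*M\simeq m^j/m^{j+1}$. So it has no
cohomology in positive degrees, and $H^0(M)\to H^0(i^*M)=k$ is
surjective. A cocycle lifting $1$ defines a morphism of left modules
$\cR\to M$ whose cone $Z$ satisfies $i^*Z=0$. By a), with $S=k$, we get
$Z=0$.
\end{proof}

\section{A criterion for universality}

\begin{theo}\label{criterion}
Let $S$ be any augmented DG algebra, $J\in D(\cA_S)$,
$\Theta=\RHom_S(-,J)$ and $E=\Theta(k)$. Assume that
$$\Theta:\Ext_S(k,k)\to\Ext_{\cA}(E,E)$$
is bijective. Then $\Theta:h_S\to\coDEF_-(E)$ is an equivalence of
2-functors.
\end{theo}

We keep these assumptions for the rest of the section. Let
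$\cN\subset D(S)$ be the smallest strictly full triangulated subcategory
which contains all direct sums of shifts of $k$, including the infinite
ones.

\begin{lemma}\label{fibre}
Let $N\in\cN$.

a) The map $\Theta:\Ext_S(N,k)\to\Ext_{\cA}(E,\Theta N)$ is bijective.

b) If $\Theta N=0$, then $N=0$.
\end{lemma}

\begin{proof}
a) Both sides are cohomological functors of $N$ which take direct sums to
products, and the map is bijective for $N=k$.

b) The objects $N'$ with $\Ext_S(N,N')=0$ form a triangulated subcategory
closed under products and direct summands. By a) it contains $k$. A
direct sum of shifts of $k$ is a direct summand of their product as a
graded vector space, hence also as a DG $S$-module. So this subcategory
contains $\cN$. In particular $\Ext_S(N,N)=0$.
\end{proof}

\begin{prop}\label{anti}
Let $\cR$ be an augmented DG algebra, and consider the subcategories
$\langle i_*k\rangle\subset D(S\otimes\cR^0)$ and
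$\langle i_*E\rangle\subset D(\cA_{\cR})$.

a) If $M\in\langle i_*k\rangle$, then $i^*M\in\cN$.

b) The functor $\Theta$ is an anti-equivalence
$\langle i_*k\rangle\to\langle i_*E\rangle$.
\end{prop}

\begin{proof}
a) It suffices to take $M=i_*k$. Compute $k\Lot_{\cR}k$ by resolving the
first factor. The result is a complex on which $S$ acts through its
augmentation, so it is quasi-isomorphic to a direct sum of shifts of $k$.

b) The naturality of \eqref{adj} for the map of bimodules $\cR\to k$
shows that $\Theta$ takes the unit $M\to i_*i^*M$ to the counit
$i_*i^!\Theta M\to\Theta M$. Hence the square
$$
\begin{CD}
\Ext_S(i^*M,k) @>{\Theta}>> \Ext_{\cA}(E,i^!\Theta M)\\
@V{\simeq}VV @VV{\simeq}V\\
\Ext_{S\otimes\cR^0}(M,i_*k) @>{\Theta}>> \Ext_{\cA_{\cR}}(i_*E,\Theta M)
\end{CD}
$$
commutes, where the vertical arrows are the adjunctions. Take $M=i_*k$.
The top arrow is bijective by a) and Lemma \ref{fibre}a). So $\Theta$ is
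bijective on $\Ext(i_*k,i_*k)$, and by the five lemma it is fully
faithful on $\langle i_*k\rangle$. Its essential image is then the
triangulated subcategory generated by $\Theta(i_*k)=i_*E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Fix a negative artinian DG algebra $\cR$. By Lemma \ref{devissage}a), the
modules underlying the objects of $h_S(\cR)$ lie in
$\langle i_*k\rangle$, and those underlying the objects of
$\coDEF_{\cR}(E)$ lie in $\langle i_*E\rangle$.

\medskip

\noindent{\bf Fully faithful.}
Let $(M_1,\theta_1),(M_2,\theta_2)\in h_S(\cR)$. By Proposition
\ref{anti}b), every isomorphism $\Theta M_1\to\Theta M_2$ is $\Theta f$
for a unique isomorphism $f:M_2\to M_1$. It is a morphism of
co-deformations if and only if
$\Theta(\theta_1\circ i^*f)=\Theta\theta_2$. By Lemma \ref{fibre}a) this
is equivalent to $\theta_1\circ i^*f=\theta_2$.

\medskip

\noindent{\bf Essentially surjective.}
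Let $(T,\sigma)\in\coDEF_{\cR}(E)$. By Proposition \ref{anti} we may
assume that $T=\Theta M$ with $i^*M\in\cN$. By Lemma \ref{fibre}a), the
isomorphism $\sigma:E\to i^!T=\Theta(i^*M)$ equals $\Theta\theta$ for
some $\theta:i^*M\to k$. The cone of $\theta$ lies in $\cN$ and is
annihilated by $\Theta$, so $\theta$ is an isomorphism by Lemma
\ref{fibre}b). By Lemma \ref{devissage}b), $M\simeq\cR$ in $D(\cR^0)$.
Thus $(M,\theta)$ is an object of $h_S(\cR)$, and its image is
$(T,\sigma)$.
\end{proof}

\begin{remark}
Negativity of $\cR$ was used only to get $M\simeq\cR$. So $\Theta_{\cR}$
is fully faithful for every artinian $\cR$, and it becomes an equivalence
if the condition $M\simeq\cR$ is omitted from Definition \ref{def-h}.
\end{remark}

\part{Pro-representability}

\section{The bar complex}\label{sec-bar}

\begin{defi}
A DG algebra $\cC$ is connected if $\cC^0=k$ and $\cC^n=0$ for $n<0$. It
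is then augmented, with augmentation ideal $\overline{\cC}=\cC^{>0}$. It
is admissible if moreover every $\cC^n$ is finite dimensional.
\end{defi}

\subsection{Notation}
Let $\cC$ be connected. We recall the usual constructions \cite{HMS}. The
bar construction
$$\cG=B\cC=\bigoplus_{p\geq0}\overline{\cC}[1]^{\otimes p}$$
is a DG coalgebra with comultiplication $\Delta$ and counit $\epsilon$,
co-augmented by the empty word $[\,]$. It lives in degrees $\geq0$, so
the augmented DG algebra $\hS=\cG^*$ lives in degrees $\leq0$. A left
(resp.\ right) DG $\cG$-comodule is a right (resp.\ left) DG
$\hS$-module.

Let $\tau:\cG\to\cC$ be the projection to words of length one. For a left
DG $\cC$-module $X$ we have the twisted tensor products
$$K(X)=\cG\otimes_\tau X,\qquad L=\cC\otimes_\tau\cG.$$
Their differentials are those of the tensor products plus one more term,
which removes the last (resp.\ first) letter of a word and lets it act on
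$X$ (resp.\ $\cC$). So $K$ is a DG functor to left $\cG$-comodules. It
preserves quasi-isomorphisms, since the increasing filtration by word
length is exhaustive and has quotients
$\overline{\cC}[1]^{\otimes p}\otimes X$. The complex $L$ is a left
$\cC$-module and a right $\cG$-comodule. Its dual
$$P=L^*$$
therefore carries commuting right actions of $\cC$ and $\hS$.

For a left DG $\cG$-comodule $Y$, the cotensor product $L\cotens Y$ is
the equalizer of the two co-actions $L\otimes Y\to L\otimes\cG\otimes Y$.
The evaluation map $L\otimes Y\to\Hom_k(L^*,Y)$ restricts to a morphism
of left DG $\cC$-modules
$$\kappa_Y:L\cotens Y\to\Hom_{\hS}(P,Y),$$
which is a natural transformation of DG functors of $Y$.

We need two cases. First, $L\cotens k=\cC\otimes[\,]=\cC$. Second,
$1\otimes\Delta\otimes1$ identifies the bar resolution
$\cC\otimes_\tau\cG\otimes_\tau X$ with $L\cotens K(X)$. The exactness of
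the bar resolution says that the natural map of left DG $\cC$-modules
$$\mu_X:L\cotens K(X)=\cC\otimes_\tau\cG\otimes_\tau X\to X,\qquad
c\otimes g\otimes x\mapsto\epsilon(g)cx,$$
is a quasi-isomorphism. For $X=k$ it shows that the map of comodules
$k\to L$, $1\mapsto1\otimes[\,]$, is a quasi-isomorphism. Its dual is a
quasi-isomorphism of right DG $\hS$-modules
$$\pi:P\to k.$$

\subsection{Koszul duality}

\begin{lemma}\label{free}
Let $\cC$ be admissible. Then $P$ is h-projective over $\hS$, and
$\kappa_Y$ is a quasi-isomorphism whenever $Y^n=0$ for $n\ll0$.
\end{lemma}

\begin{proof}
We use only that $L$, as a graded comodule, has the form $V\otimes\cG$
with $V^n=0$ for $n<0$ and $\dim V^n<\infty$ for all $n$. Each $L^n$ is
the finite sum of the spaces $V^j\otimes\cG^{n-j}$. Hence $P$ is the free
graded module $V^*\otimes\hS$. Let $P_n$ be its graded submodule
generated by $(V^0)^*,\dots,(V^n)^*$. The differential takes $(V^n)^*$ to
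elements of degree $1-n$. All such elements lie in $P_{n-1}$, because
$\hS$ lives in degrees $\leq0$. So $P$ is h-projective by (K2).

As a map of graded spaces, $\kappa_Y$ is the evaluation map
$V\otimes Y\to\Hom_k(V^*,Y)$. In degree $n$ this is the inclusion
$$\bigoplus_{j\geq0}V^j\otimes Y^{n-j}\to
\prod_{j\geq0}V^j\otimes Y^{n-j}.$$
It is bijective, since only finitely many terms are nonzero.
\end{proof}

\begin{prop}\label{koszul}
Let $\cC$ be admissible.

a) The action of $\cC$ on $P$ induces a bijection
$H(\cC)\to\Ext_{\hS}(P,P)$.

b) Let $X$ be a left DG $\cC$-module whose cohomology is bounded below.
Then both maps
$$X\xleftarrow{\ \mu_X\ }L\cotens K(X)\xrightarrow{\ \kappa_{K(X)}\ }
\Hom_{\hS}(P,K(X))$$
are quasi-isomorphisms.
\end{prop}

\begin{proof}
a) The composition
$\cC\to\Hom_{\hS}(P,P)\xrightarrow{\pi_*}\Hom_{\hS}(P,k)$ sends $c$ to
the evaluation at $c\otimes[\,]$, so it equals $\kappa_k$. By Lemma
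\ref{free} both $\kappa_k$ and $\pi_*$ are quasi-isomorphisms, and the
middle complex computes $\Ext_{\hS}(P,P)$.

b) Only $\kappa_{K(X)}$ needs attention. Its source and target preserve
quasi-isomorphisms in $X$, the target because $P$ is h-projective. Choose
$n$ such that $H^j(X)=0$ for $j\leq n$, and a complement $W\subset X^n$
to the cocycles. As $\cC$ is connected, $X'=W\oplus X^{>n}$ is a DG
submodule. The inclusion $X'\subset X$ is a quasi-isomorphism, so we may
replace $X$ by $X'$. Now $K(X')$ vanishes in degrees $<n$, and Lemma
\ref{free} applies.
\end{proof}

\section{The pro-representability theorem}

\subsection{Admissible DG algebras}

\begin{theo}\label{main}
Let $\cA$ be a DG category and $E\in D(\cA)$. Assume that for each
$A\in\cA$ the cohomology of $E(A)$ is bounded below. Let $F$ be an
h-projective or h-injective DG module isomorphic to $E$ in $D(\cA)$, and
let $\cC$ be an admissible DG algebra joined to $\End(F)$ by a chain of
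quasi-isomorphisms. Put $\hS=(B\cC)^*$. Then there is an equivalence
$$h_{\hS}\simeq\coDEF_-(E)$$
of 2-functors from $2\text{-}\dgart_-$ to groupoids.
\end{theo}

\begin{proof}
For a DG algebra $\cB$, call $X\in D(\cA\otimes\cB^0)$ a \emph{model} if
$X\simeq E$ in $D(\cA)$ and the action map $H(\cB)\to\Ext_{\cA}(X,X)$ is
bijective. This property is invariant under isomorphisms in
$D(\cA\otimes\cB^0)$. It is preserved and reflected by restriction of
scalars along a quasi-isomorphism of DG algebras. By (K1), $F$ is a model
over $\End(F)$. Applying (K3) along the given chain, we obtain a model
$X$ over $\cC$.

Define a right DG $\cA_{\hS}$-module $J$ by
$$J(A)=K(X(A))=B\cC\otimes_\tau X(A),$$
and put $\Theta=\RHom_{\hS}(-,J)$. Since $P$ is h-projective,
$\Theta P=\Hom_{\hS}(P,J)$. This is a $\cC$-$\cA$-bimodule, with $\cC$
acting through its action on $P$. The maps in Proposition \ref{koszul}b)
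are $\cC$-linear natural transformations of DG functors. Applied to the
modules $X(A)$, they give an isomorphism $X\simeq\Theta P$ in
$D(\cA\otimes\cC^0)$. Thus $\Theta P$ is a model. This means that
$\Theta P\simeq E$ and that the composition
$$H(\cC)\longrightarrow\Ext_{\hS}(P,P)\xrightarrow{\ \Theta\ }
\Ext_{\cA}(\Theta P,\Theta P)$$
is bijective. The first arrow is bijective by Proposition \ref{koszul}a),
hence so is the second. As $P\simeq k$ in $D(\hS)$, Theorem
\ref{criterion} finishes the proof.
\end{proof}

If $F$ is bounded below, the assumption on $E$ holds and we obtain
\cite[Theorem 14.14]{LO}. Taking $\cA=\cC$ and $E=F=\cC$, we obtain
\cite[Theorem 14.13]{LO}.

\subsection{Finiteness in cohomology}
This subsection is a complement; nothing above depends on it.

\begin{theo}\label{cohom}
Theorem \ref{main} remains true if $\cC$ is only assumed to be connected,
with $\dim H^n(\cC)<\infty$ for all $n$.
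\end{theo}

We use the perturbation lemma \cite{Gu}, in the form given in \cite{Cr}.
Let $u:L'\to L$ and $v:L\to L'$ be maps of complexes, and let $h$ be an
endomorphism of $L$ of degree $-1$, with
$$vu=1,\qquad uv=1+dh+hd,\qquad hu=0,\quad vh=0,\quad h^2=0.$$
Let $t$ be an endomorphism of $L$ of degree $1$ such that $(d+t)^2=0$ and
$th$ is locally nilpotent. Put $a=\sum_{n\geq0}(th)^nt$. Then $u+hau$,
$v+vah$, $h+hah$ are data of the same kind for the complexes
$(L',d+vau)$ and $(L,d+t)$.

\begin{proof}[Proof of Theorem \ref{cohom}]
The finiteness of $\cC^n$ entered only through Lemma \ref{free}, so it
suffices to prove that lemma again. Choose data $u,v,h$ as above for the
complexes $H(\cC)$ and $\cC$, and tensor them with $\cG$. Let $t$ be the
twisting term in the differential of $L$. It lowers word length and $h$
preserves it, so $th$ is locally nilpotent. All four maps are morphisms
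of graded comodules. Hence the perturbation lemma gives a homotopy
equivalence of DG comodules between $L$ and some $L'$ whose underlying
graded comodule is $H(\cC)\otimes\cG$. The proof of Lemma \ref{free}
applies to $L'$, with $V=H(\cC)$. Both of its conclusions pass to $L$,
because duals and cotensor products preserve homotopy equivalences and
$\kappa_Y$ is natural in the right comodule.
\end{proof}

\begin{cor}
Let $E\in D(\cA)$ be such that each $E(A)$ has bounded below cohomology.
Assume that $\Ext^n(E,E)$ is zero for $n<0$, is $k$ for $n=0$, and is
finite dimensional for $n>0$. Then $\coDEF_-(E)\simeq h_{(B\cC)^*}$ for a
connected DG algebra $\cC$ quasi-isomorphic to $\RHom(E,E)$.
\end{cor}

\begin{proof}
Let $\cB$ be the endomorphism DG algebra of an h-projective resolution of
$E$, and let $W\subset\cB^1$ be a complement to $d\cB^0$. Then
$\cC=k\oplus W\oplus\cB^{\geq2}$ is a connected DG subalgebra with the
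same cohomology (an observation of Keller, see \cite[Lemma 9.5]{LO}).
Apply Theorem \ref{cohom}.
\end{proof}

\begin{remark}
In \cite{ELO2} the representing algebra is $(B\cC')^*$, where $\cC'$ is a
minimal $A_\infty$-model of $\cC$. A quasi-isomorphism of augmented
$A_\infty$-algebras $\cC'\to\cC$ is a map of DG coalgebras
$B\cC'\to B\cC$, and the filtration by word length shows that this map is
a quasi-isomorphism. So by (K3) the DG algebras $(B\cC')^*$ and
$(B\cC)^*$ represent equivalent 2-functors.
\end{remark}

\end{document}
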